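\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pto}{\rightarrow_{\mathrm{poly}}}
\newcommand{\npto}{\nrightarrow_{\mathrm{poly}}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Polychromatic Ramsey theory with infinite exponents]{Polychromatic and monochromatic Ramsey theory with infinite exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

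\begin{abstract}
We separate polychromatic from monochromatic Ramsey theory at every infinite exponent. The Boolean prime ideal theorem (BPI) refutes all monochromatic infinite exponent partition relations on ordinals. We show, from an inaccessible limit of measurable cardinals, that $\ZF+\DC+\BPI$ is nevertheless consistent with a proper class of cardinals $\kappa$ satisfying the polychromatic relation $\kappa\pto(\tau)^\alpha$ for all $\alpha\leq\tau<\kappa$. The case $\alpha=\tau=\kappa$ contradicts BPI. If $\mathcal P(\omega_1)$ is required to be well-orderable, the existence of a $\kappa$ with $\kappa\pto(\omega)^\omega$ is equiconsistent with a measurable cardinal. Finally we prove in $\ZF+\DC$ that the polychromatic and monochromatic forms of $\omega_1\rightarrow(\omega_1)^\alpha$ are equivalent whenever $\omega^2\leq\alpha<\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

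This article asks whether polychromatic Ramsey theory is weaker than monochromatic Ramsey theory when the sets being colored are infinite. For a set of ordinals $H$ let $[H]^\alpha$ be the collection of its subsets of order type $\alpha$. For $\alpha\leq\tau\leq\kappa$, the relation $\kappa\rightarrow(\tau)^\alpha$ says that every $c:[\kappa]^\alpha\rightarrow 2$ is constant on $[H]^\alpha$ for some $H\in[\kappa]^\tau$. A coloring is \emph{$2$-bounded} if it uses no color more than twice. We write
$$\kappa\pto(\tau)^\alpha$$
if every $2$-bounded coloring of $[\kappa]^\alpha$ is injective on $[H]^\alpha$ for some $H\in[\kappa]^\tau$. The set $H$ is called \emph{monochromatic} in the first case and \emph{polychromatic} in the second.

The first relation implies the second by an argument of Galvin. Given a $2$-bounded coloring, ask of each set whether it is the first member of its color class. A monochromatic set for this question is polychromatic for the original coloring. No choice is needed, since sets of ordinals are ordered lexicographically.

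For finite exponents the polychromatic theory is known to be the weaker one in many settings. In particular Palumbo \cite{Pal} showed that the rainbow Ramsey theorem for pairs holds in the basic Cohen model, where the Boolean prime ideal theorem ($\BPI$) is true and Ramsey's theorem is false. This line of work is continued in \cite{BGM} and \cite{Ven}. For infinite exponents, Erd\H os and Rado showed that the axiom of choice refutes $\kappa\rightarrow(\omega)^\omega$ for every $\kappa$, and Palumbo and Tserunyan \cite[Section 3]{Pal} showed that it refutes the polychromatic relation too. How much choice the monochromatic relations can tolerate has been studied by Kleinberg and Seiferas \cite{KS} and, for general structures, by Gardiner and Schilhan \cite{GS}. Their consistency strength was studied by Spector \cite{Sp}. The positive polychromatic relations noted in \cite{Pal} come from monochromatic ones by Galvin's argument, and we know of no earlier model in which a polychromatic infinite exponent relation holds on an ordinal while all the monochromatic ones fail.

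In section \ref{secBPI} we construct such a model, and it separates the two theories at all infinite exponents at once. A simple parity argument shows that under $\BPI$ no relation $\kappa\rightarrow(\alpha)^\alpha$ with $\alpha$ infinite can hold. Our main theorem is that $\BPI$, together with any prescribed amount of dependent choice, is consistent with a proper class of cardinals $\kappa$ such that $\kappa\pto(\tau)^\alpha$ for all $\alpha\leq\tau<\kappa$. Thus the theorem of Palumbo and Tserunyan is strictly stronger than that of Erd\H os and Rado, and a polychromatic partition theorem for all exponents can coexist with the compactness theorem and the Hahn--Banach theorem. We also show that $\BPI$ refutes the limiting relation $\kappa\pto(\kappa)^\kappa$.

The construction uses measurable cardinals. In section \ref{secMeas} we find the exact cost for exponent $\omega$: over $\ZF$ with a well-ordering of $\mathcal P(\omega_1)$, the existence of a $\kappa$ with $\kappa\pto(\omega)^\omega$ is equiconsistent with one measurable cardinal, with or without $\DC$ and $\BPI$.

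Finally, in section \ref{secPart} we prove a converse to Galvin's implication in the setting familiar from determinacy. In $\ZF+\DC$, the relation $\omega_1\pto(\omega_1)^\alpha$ implies $\omega_1\rightarrow(\omega_1)^\alpha$ for every countable $\alpha\geq\omega^2$. We do not settle whether $\omega\pto(\omega)^\omega$ implies $\omega\rightarrow(\omega)^\omega$.

\section{Polychromatic Ramsey theory and the prime ideal theorem}\label{secBPI}

In this section we prove the main theorem. Our polychromatic sets will be free sets for set mappings. We write $[\kappa]^{\leq\lambda}$ for the collection of subsets of $\kappa$ of cardinality at most $\lambda$. For the choice principles $\BPI$ and $\DC_\mu$ see \cite{JeAC}.

\begin{defn}
Let $\lambda\leq\kappa$ be infinite well-ordered cardinals. The principle $\Free(\kappa,\lambda)$ says that for every $f:[\kappa]^{\leq\lambda}\rightarrow[\kappa]^{\leq\lambda}$ there is $H\in[\kappa]^\lambda$ with $f(x)\cap H\subseteq x$ for all $x\subseteq H$.
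\end{defn}

Erd\H os and Hajnal \cite{EH} refuted this principle in $\ZFC$. In $\ZF$ it implies $\kappa\pto(\tau)^\alpha$ for all $\alpha\leq\tau\leq\lambda$. Indeed, let $\chi$ be any finite-to-one coloring of a subset of $[\kappa]^{\leq\lambda}$, and let $f(x)$ be the union of the color class of $x$. If $x,y\subseteq H$ have the same color, then $y\subseteq f(x)\cap H\subseteq x$, and symmetrically $x\subseteq y$.

\begin{thm}\label{main}
Suppose that there is an inaccessible limit of measurable cardinals above the infinite cardinal $\mu$. Then a generic extension contains a transitive model of $\ZF+\DC_\mu+\BPI$, with the same $V_\mu$ as the ground model, in which the following hold.
\begin{enumerate}
\item There is a proper class of limit cardinals $\kappa$ such that $\Free(\kappa,\lambda)$ holds for every infinite cardinal $\lambda<\kappa$. Each of them satisfies $\kappa\pto(\tau)^\alpha$ for all $\alpha\leq\tau<\kappa$.
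\item There are no ordinals $\kappa\geq\alpha\geq\omega$ with $\kappa\rightarrow(\alpha)^\alpha$.
\end{enumerate}
\end{thm}

We first see what $\BPI$ forbids, which gives clause (2). We then describe a general way of obtaining models of $\BPI$ and dependent choice, and apply it to a diagonal Prikry extension.

\subsection{Relations which the prime ideal theorem refutes}

For a nonempty set of ordinals $x$ put $x^-=x\setminus\{\min x\}$. The following is the standard parity argument.

\begin{prop}[$\ZF+\BPI$]\label{parity}
If $\omega\leq\alpha\leq\kappa$, there is $c:[\kappa]^\alpha\rightarrow 2$ with $c(x)\neq c(x^-)$ for all $x$. In particular $\kappa\nrightarrow(\alpha)^\alpha$.
\end{prop}

\begin{proof}
Join each $x\in[\kappa]^\alpha$ to $x^-$. This graph has no cycle: a vertex $x$ of a cycle with $\min x$ as small as possible could have no neighbor on the cycle except $x^-$. So every finite subgraph is $2$-colorable, and the compactness theorem gives $c$.
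\end{proof}

To refute polychromatic relations we use one device throughout. Given an infinite $\alpha$ and $d:[\kappa]^\alpha\rightarrow[\kappa]^2$, define a $2$-bounded coloring of $[\kappa]^\alpha$ by
$$\chi_d(x)=\begin{cases}(0,x^-)&\text{if }\min x\in d(x^-),\\ (1,x)&\text{otherwise.}\end{cases}$$

\begin{lemma}[$\ZF$]\label{coding}
If some $y\in[H]^\alpha$ satisfies $d(y)\subseteq H\cap\min y$, then $H$ is not polychromatic for $\chi_d$. Consequently, if $d$ maps $[H]^\alpha$ onto $[\kappa]^2$ for every $H\in[\kappa]^\tau$, then $\kappa\npto(\tau)^\alpha$.
\end{lemma}

\begin{proof}
The two sets $\{\beta\}\cup y$ with $\beta\in d(y)$ both have color $(0,y)$. For the second assertion, let $u$ consist of the first two elements of $H$ and take $y\in[H\setminus u]^\alpha$ with $d(y)=u$.
\end{proof}

The next result shows that clause (1) of Theorem \ref{main} cannot be extended to $\lambda=\kappa$.

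\begin{prop}[$\ZF+\BPI$]
No infinite well-ordered cardinal $\kappa$ satisfies $\kappa\pto(\kappa)^\kappa$.
\end{prop}

\begin{proof}
Suppose first that $\kappa$ is uncountable, and let $c$ be given by Proposition \ref{parity} for exponent $\omega$. A set in $[\kappa]^\kappa$ consists of $\kappa$ consecutive blocks of type $\omega$, and applying $c$ to each block gives an element of $2^\kappa$. Starting from any $H\in[\kappa]^\kappa$ we can obtain every element of $2^\kappa$, by deleting the least points of the appropriate blocks. Compose with a surjection of $2^\kappa$ onto $[\kappa]^2$ and apply Lemma \ref{coding}.

For $\kappa=\omega$, fix a nonprincipal ultrafilter $W$ on $\omega$ and pairwise disjoint infinite sets $a_k\subseteq\omega$ for $k<\omega$. Give $x=\{x_0<x_1<\cdots\}$ the value $k$ if $\bigcup_{n\in a_k}[x_n,x_{n+1})\in W$, and the value $0$ if there is no such $k$. By Lemma \ref{coding} it suffices to realize each value $k$ inside each infinite $H$. Choose $0=z_0<z_1<\cdots$ so that for each $m$, with $I_m=[z_m,z_{m+1})$, some $n\in a_k$ satisfies $z_m\leq n<|H\cap I_m|$. For one parity of $m$ the union of the $I_m$ is not in $W$. Go through the intervals of that parity in order, and from each $H\cap I_m$ put into $x$ a positive number of points, so that the last one is $x_n$ for some $n\in a_k$. Then $I_{m+1}\subseteq[x_n,x_{n+1})$, so $x$ has value $k$.
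\end{proof}

\subsection{Finite modifications}\label{subFin}

In this subsection the ground model is $V=L[A]$ for a set of ordinals $A$. We fix the following data.
\begin{itemize}
\item A sequence $\langle\delta_i:i<I\rangle\in V$ of nonzero ordinals, and a function $g\in\prod_{i<I}\delta_i$ in a generic extension. We put $M=L[A,g]$, and $M_j=L[A,g\res j]$ for $j\leq I$.
\item A regular uncountable cardinal $\nu$ of $M$, and a sequence $\langle s_\xi:\xi<\nu\rangle\in V$ of subsets of $I$ such that $s_\xi\setminus s_\eta$ is finite whenever $\xi<\eta$.
\end{itemize}

Work in $M$. Let $E$ be the set of members of $\prod_{i<I}\delta_i$ which differ from $g$ in finitely many places. Let $D_\xi$ be the class of sets which are ordinal definable from $A$, $E$ and $g\res s_\xi$. It has a well-ordering which is definable, uniformly, from these three parameters, and we use this ordering when we speak of least members. Note that $V\subseteq D_\xi\subseteq D_\eta$ for $\xi<\eta$. Let $N$ be the class of sets which are hereditarily in $\bigcup_{\xi<\nu}D_\xi$.

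\begin{lemma}\label{dc}
The class $N$ is a model of $\ZF+\DC$. If the sets $s_\xi$ increase under inclusion, then $N$ satisfies $\DC_\mu$ for every cardinal $\mu<\nu$.
\end{lemma}

\begin{proof}
Replacing $g$ by another member of $E$ does not change any $D_\xi$. So $N$ is definable from $A$, $E$ and ordinals, and each of its rank initial segments belongs to it. Also $\bigcup_\xi D_\xi$ is closed under definitions. Thus $N$ is transitive, almost universal and closed under the G\"odel operations, and so it satisfies $\ZF$.

Let $R\in N$ be a relation on a nonempty $X\in N$ under which every element has a successor. In $M$ there is an infinite $R$-path, and its terms lie in a single $D_\xi$ which also contains $X$ and $R$. Let $X'$ be the set of starting points of infinite $R$-paths through $X\cap D_\xi$. Start at the least member of $X'$ and always move to the least successor in $X'$. This path is in $D_\xi$, hence in $N$.

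Now suppose the $s_\xi$ increase under inclusion, and that in $N$ every sequence $u\in X^{<\mu}$ is $R$-related to some $y\in X$. Construct a sequence by recursion in $M$. Given the part $u$ already constructed, take the least $\eta$ for which $D_\eta$ contains a suitable $y$, and append the least such $y\in D_\eta$. At any stage up to and including $\mu$, the ordinals $\eta$ used so far are below some $\zeta<\nu$ with $X,R\in D_\zeta$. Since $\langle g\res s_\eta:\eta\leq\zeta\rangle\in D_\zeta$, the sequence constructed so far is in $D_\zeta$, hence in $N$. So the recursion never halts, and its result is in $N$.
\end{proof}

We obtain ultrafilters as ultralimits of ultrafilters which depend on a parameter. This idea underlies the criterion of Pincus and Blass for $\BPI$ under small violations of choice \cite{Bl}. Here the parameter is a member of $E$, and we remove the dependence on its coordinates one at a time. The first model of $\ZF+\DC+\BPI$ without choice is due to Pincus \cite{Pi}; for recent constructions see \cite{KZ} and \cite{Za}.

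\begin{lemma}\label{bpi}
Let $j\leq I$. Suppose that for every limit ordinal $i\leq j$ there is $k<i$ such that all subsets of $\cf^V(i)$ in $M$ belong to $M_k$. Then for each $\xi<\nu$, every nontrivial Boolean algebra $B\in D_\xi\cap M_j$ has an ultrafilter in $D_\xi$.
\end{lemma}

\begin{proof}
Fix $\xi$ and argue in $M$ by induction on $j$. Let $i\leq j$ be a limit ordinal and $\rho=\cf^V(i)$. The algebra of subsets of $\rho$ modulo bounded sets is ordinal definable and belongs to $M_k$ for some $k<j$. By induction it has an ultrafilter in $D_\xi$. Using an increasing cofinal map from $\rho$ to $i$ in $V$, we get an ultrafilter on $i$ which lies in $D_\xi$ and contains all nonempty final segments. Let $W_i$ be the least such ultrafilter in $D_\xi$.

Put $E^j=\{h\res j:h\in E\}$. Every $h\in E^j$ satisfies $L[A,h]=M_j$. By recursion on $i\leq j$ we define ultrafilters $P^i_h$ on $B$, for all $h\in E^j$ at once.
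\begin{enumerate}
\item $P^0_h$ is the first ultrafilter on $B$ in the canonical well-ordering of $L[A,h]$.
\item $P^{i+1}_h=P^i_{h'}$, where $h'$ is $h$ with its value at $i$ changed to $0$.
\item For limit $i$, $P^i_h=\{b\in B:\{l<i:b\in P^l_h\}\in W_i\}$.
\end{enumerate}

We claim that $P^i_h$ depends only on $h\res[i,j)$. This is trivial for $i=0$, and it passes to successors by (2). Let $i$ be a limit and suppose that $h$ and $h'$ agree on $[i,j)$. They differ in only finitely many places, so they agree on $[l,j)$ for all sufficiently large $l<i$. For these $l$ we have $P^l_h=P^l_{h'}$, and hence $P^i_h=P^i_{h'}$.

In particular all the $P^j_h$ are equal. Their common value has been defined from $B$, $A$, $E$ and $g\res s_\xi$, so it belongs to $D_\xi$.
\end{proof}

If moreover $B\in N$, then the ultrafilter given by the lemma is in $N$.

\subsection{A model with free sets of every size}

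Let $\nu=\mu^+$ and let $\theta$ be the least inaccessible limit of measurable cardinals above $\mu$. By passing to $L[A]$ for a set $A$ coding $V_\theta$, we may assume $V=L[A]$. Let $\langle\delta_i:i<\theta\rangle$ list the measurable cardinals between $\nu$ and $\theta$ in increasing order, and let $U_i$ be a $\delta_i$-complete nonprincipal ultrafilter on $\delta_i$. Put $\sigma_i=\sup_{j<i}\delta_j$. For limit $i<\theta$ the cardinal $\sigma_i$ is singular, by the minimality of $\theta$. Hence
\begin{equation}\label{discrete}
i\leq\sigma_i<\delta_i\ \text{ for all }i<\theta,\qquad \cf(i)<\sigma_i\ \text{ for limit }i<\theta.
\end{equation}

We use the diagonal Prikry forcing which picks one point below each $\delta_i$; see \cite{Fu}. For $S\subseteq\theta$, a condition in $\PP_S$ is a function $p$ on $S$ such that $p(i)$ is a one-element subset of $\delta_i$ for finitely many $i$, and $p(i)\in U_i$ for all other $i$. The order is coordinatewise inclusion. The \emph{stem} of $p$ is the finite partial function which records its singletons. An extension with the same stem is \emph{direct}. We write $p^{i,\beta}$ for the result of replacing $p(i)$ by $\{\beta\}$.

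Splitting $S$ into pieces factors $\PP_S$ as a product. We have $|\PP_i|<\delta_i$ by \eqref{discrete}. Any fewer than $\delta_i$ conditions of $\PP_{[i,\theta)}$ with the same stem have a common direct extension. A generic filter for $\PP_\theta$ gives a function $g\in\prod_{i<\theta}\delta_i$, and it consists of the conditions $p$ with $g(i)\in p(i)$ for all $i$.

The next two lemmas are of a familiar kind. We include proofs because $\PP_\theta$ has inaccessible length.

\begin{lemma}\label{prikry}
Let $\mathcal D\subseteq\PP_S$ be dense and open. Suppose that $p$ has a direct extension in $\mathcal D$ whenever there is an $i$ with $p(i)\in U_i$ and $p^{i,\beta}\in\mathcal D$ for all $\beta\in p(i)$. Then every condition has a direct extension in $\mathcal D$.
\end{lemma}

\begin{proof}
Call a stem \emph{good} if some member of $\mathcal D$ has that stem, and \emph{bad} otherwise. It suffices to show that all stems are good.

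Suppose that $i\in S\setminus\dom(t)$ and that $t\cup\{(i,\beta)\}$ is good for $U_i$-many $\beta$, with witnesses $p_\beta$. There is $X\in U_i$ on which $p_\beta\res i$ is constant. Let $p$ have this constant value below $i$, let $p(i)=X$, and let $p(j)=\bigcap_{\beta\in X}p_\beta(j)$ for $j>i$. Then $p$ is a condition with stem $t$, and $p^{i,\beta}\leq p_\beta$ for all $\beta\in X$. So $t$ is good.

Now suppose that $t_0$ is bad. Define $p$ with stem $t_0$ as follows. For $i\in S\setminus\dom(t_0)$, let $p(i)$ be the set of $\beta$ such that $t\cup\{(i,\beta)\}$ is bad for every bad $t\supseteq t_0$ with $\dom(t\setminus t_0)\subseteq i$. There are fewer than $\delta_i$ such $t$, so $p(i)\in U_i$. By adding coordinates in increasing order we see that every extension of $p$ has a bad stem. This contradicts the density of $\mathcal D$.
\end{proof}

The lemma applies to the set of conditions deciding a given statement. As $\theta$ is regular, it also applies to the set of conditions which force a given name for an element of $\theta$ to lie below some fixed ordinal less than $\theta$.

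Let $g$ be generic for $\PP_\theta$, and let $M$ and $M_i$ be as in subsection \ref{subFin}.

\begin{lemma}\label{preserve}
Every subset of $\delta_i$ in $M$ belongs to $M_i$. The cardinals $\delta_i$ and $\theta$ are inaccessible in $M$.
\end{lemma}

\begin{proof}
A direct extension in $\PP_{(i,\theta)}$ can decide any $\delta_i$ statements, so this forcing adds no subset of $\delta_i$. The model $M$ is an extension of $V[g\res(i,\theta)]$ by $\PP_i$, since the single value $g(i)$ adds nothing. A subset of $\delta_i$ in $M$ therefore has a $\PP_i$-name coded by a subset of $\delta_i\times\PP_i$, and this name lies in $V$. This proves the first assertion. As $\delta_i$ is inaccessible in the small extension $M_i$, it is inaccessible in $M$.

A direct extension in $\PP_{(i,\theta)}$ can also bound any $\delta_i$ names for elements of $\theta$. So $\cf(\theta)>\delta_i$ in $V[g\res(i,\theta)]$, and the small forcing $\PP_i$ preserves this. Since $i$ was arbitrary, $\theta$ is regular in $M$, and hence inaccessible.
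\end{proof}

The free sets come from the next lemma, which says that a value of $g$ cannot be bounded using all the other values.

\begin{lemma}\label{escape}
Suppose $\langle\dot\beta_i:i\in J\rangle\in V$, where $J\subseteq\theta$ and each $\dot\beta_i$ is a $\PP_{\theta\setminus\{i\}}$-name for an ordinal $\beta_i<\delta_i$. Then $g(i)>\beta_i$ for all but finitely many $i\in J$.
\end{lemma}

\begin{proof}
Let $p\in\PP_\theta$ and $i\in J$. Regard $\PP_{\theta\setminus\{i\}}$ as $\PP_{(i,\theta)}$ followed by $\PP_i$. Take a direct extension $q_i$ of $p\res(i,\theta)$ which decides each statement ``$r\Vdash_{\PP_i}\dot\beta_i=\gamma$'', for $r\in\PP_i$ and $\gamma<\delta_i$. For each $r$ at most one of these is decided positively. As $|\PP_i|<\delta_i$, there is $\gamma_i<\delta_i$ such that $q_i$ forces $\dot\beta_i<\gamma_i$.

For each $j$ outside the domain of the stem of $p$, intersect $p(j)$ with the sets $q_i(j)$ for $i\in J\cap j$. If $j\in J$, also remove the ordinals below $\gamma_j$. The result is in $U_j$ because $j<\delta_j$. We obtain a direct extension of $p$ which forces $g(i)>\beta_i$ for every $i\in J$ outside the domain of its stem. The lemma follows by density.
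\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\xi<\nu$ let
$$s_\xi=\{\nu\cdot\gamma+\eta:\gamma<\theta,\ \eta<\xi\},$$
and form $N$ as in subsection \ref{subFin}. Our model is $N_\theta=N\cap V_\theta^M$. By Lemma \ref{preserve} the forcing does not change $V_{\delta_0}$, so $\nu$ remains regular. By Lemma \ref{dc} and the inaccessibility of $\theta$ in $M$, the model $N_\theta$ satisfies $\ZF+\DC_\mu$.

Every member of $N_\theta$ is coded in $M$ by a bounded subset of $\theta$, so it belongs to some $M_j$ with $j<\theta$. For limit $i<\theta$, \eqref{discrete} gives $k<i$ with $\cf^V(i)<\delta_k$, and then all subsets of $\cf^V(i)$ in $M$ lie in $M_k$. So Lemma \ref{bpi} shows that $N_\theta$ satisfies $\BPI$. Clause (2) follows by Proposition \ref{parity}.

For clause (1), let $\kappa=\sigma_\kappa>0$. Such $\kappa$ are unbounded in $\theta$, and they are limit cardinals in $M$ and in $N$. Let $\lambda<\kappa$ be an infinite cardinal of $N$, and in $N$ let $f:[\kappa]^{\leq\lambda}\rightarrow[\kappa]^{\leq\lambda}$. Fix $\xi$ with $f\in D_\xi$, and put
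$$J=\{\nu\cdot(\lambda+\gamma)+\xi:\gamma<\lambda\}.$$
Then $J\subseteq s_{\xi+1}\setminus s_\xi$ has order type $\lambda$, and $\lambda<\delta_i<\kappa$ for $i\in J$. For $i\in J$ let
$$Z_i=\bigcup\{f(x):x\in\dom(f),\ x\subseteq g[J\setminus\{i\}]\},\qquad \beta_i=\sup\bigl(\{\sigma_i\}\cup(Z_i\cap\delta_i)\bigr).$$
In $M$ we have $|Z_i|\leq 2^{|\lambda|}<\delta_i$, so $\beta_i<\delta_i$.

Fix a definition of $f$ from $A$, $E$, $g\res s_\xi$ and ordinals. For $i\in J$, the function $g\res(\theta\setminus\{i\})$ generates $M$ over $V$, and it determines $E$, $g\res s_\xi$ and $g\res(J\setminus\{i\})$. So a single formula, with parameters in $V$, defines $\beta_i$ in $M$ from $i$ and $g\res(\theta\setminus\{i\})$. Let $\dot\beta_i$ be a $\PP_{\theta\setminus\{i\}}$-name for the ordinal below $\delta_i$ which this formula defines, or for $0$ if it defines none. We can choose these names in $V$. By Lemma \ref{escape} there is a cofinite $J'\subseteq J$ with $g(i)>\beta_i$ for all $i\in J'$.

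Let $H=g[J']$. Then $H\in D_{\xi+1}$, so $H\in N_\theta$. Since $\sigma_i<g(i)<\delta_i$ on $J'$, the set $H$ has order type $\lambda$. Suppose that $x\subseteq H$ is in $N$, that $i\in J'$, and that $g(i)\notin x$. Then $f(x)\subseteq Z_i$, whereas $g(i)\notin Z_i$. Thus $f(x)\cap H\subseteq x$.
\end{proof}

\section{Polychromatic Ramsey theory and measurable cardinals}\label{secMeas}

In this section we compute the consistency strength of the relation with exponent $\omega$, in the presence of enough choice to well-order $\mathcal P(\omega_1)$.

\begin{thm}\label{equicon}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZFC$ and there is a measurable cardinal.
\item $\ZF+\DC+\BPI$, the set $\mathcal P(\omega_1)$ is well-orderable, and $\Free(\kappa,\omega)$ holds for some $\kappa$.
\item $\ZF$, the set $\mathcal P(\omega_1)$ is well-orderable, and $\kappa\pto(\omega)^\omega$ holds for some $\kappa$.
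\end{enumerate}
\end{thm}

Since (2) implies (3), the theorem follows from the next two lemmas.

\begin{lemma}
If $\kappa$ is measurable, then a generic extension has an inner model of theory (2) in which $\Free(\kappa,\omega)$ holds.
\end{lemma}

\begin{proof}
We may assume $V=L[A]$, with $A$ coding $V_{\kappa+2}$. Let $g:\omega\rightarrow\kappa$ be a Prikry sequence for a normal measure on $\kappa$. We use two standard facts \cite[Chapter 21]{Je}: Prikry forcing preserves cardinals and adds no bounded subset of $\kappa$, and an increasing sequence is generic exactly when it is almost contained in every ground model set of measure one.

In $V$ choose sets $s_\xi\subseteq\omega$ for $\xi<\omega_1$, increasing modulo finite sets, with each $s_{\xi+1}\setminus s_\xi$ infinite. Form $N$ as in subsection \ref{subFin}, with $I=\omega$, $\nu=\omega_1$ and $\delta_n=\kappa$ for all $n$. It satisfies $\ZF+\DC$ by Lemma \ref{dc}. No reals have been added, so Lemma \ref{bpi} applies with $j=\omega$, and $N$ satisfies $\BPI$. Also $\mathcal P(\omega_1)^N=\mathcal P(\omega_1)^V$ is well-orderable in $N$.

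In $N$ let $f:[\kappa]^{\leq\omega}\rightarrow[\kappa]^{\leq\omega}$, say $f\in D_\xi$, and put $J=s_{\xi+1}\setminus s_\xi$. Define $Z_n$ for $n\in J$ as in the proof of Theorem \ref{main}. Then $|Z_n|\leq 2^{\aleph_0}$ in $M$. As before, a fixed formula with parameters in $V$ defines $Z_n$ in $M$ from $n$ and $g\res(\omega\setminus\{n\})$. It suffices to show that $T=\{n\in J:g(n)\in Z_n\}$ is finite, for then $g[J\setminus T]$ is a free set in $N$.

Suppose that $T$ is infinite, and put $\iota(n)=\otp(Z_n\cap g(n))$ for $n\in T$. The function $\iota$ is coded by a bounded subset of $\kappa$, so it lies in $V$. Some condition $(t,X)$ in the generic filter forces that, for every $n\in T$, the ordinal $g(n)$ is the element with index $\iota(n)$ of the set defined by our formula. Choose $n\in T$ with $n\geq|t|$ such that $g(n+1)$ is a limit point of $X$, and choose $\beta\in X$ with $g(n)<\beta<g(n+1)$.

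Changing $g(n)$ to $\beta$ gives another Prikry sequence whose filter contains $(t,X)$. It generates the same model and has the same restriction to $\omega\setminus\{n\}$, so the formula defines the same set $Z_n$. Thus $\beta$ and $g(n)$ both have index $\iota(n)$ in $Z_n$, a contradiction.
\end{proof}

For the lower bound we use the Dodd--Jensen core model $K$. In $\ZFC$, if there is no inner model with a measurable cardinal, then $K$ is unchanged by set forcing, and every countable set of ordinals is contained in a member of $K$ of size at most $\aleph_1$ (\cite{DJ}, \cite{Mi}). The closest earlier lower bounds are those of Spector \cite{Sp} for monochromatic relations and of Koepke \cite{Ko} for free sets for functions of finitely many variables.

\begin{lemma}[$\ZF$]
Suppose that $\mathcal P(\omega_1)$ is well-orderable and there is no inner model with a measurable cardinal. Then $\kappa\npto(\omega)^\omega$ for every infinite ordinal $\kappa$.
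\end{lemma}

\begin{proof}
Let $x\in[\kappa]^\omega$. By Vop\v enka's theorem \cite[Theorem 15.46]{Je}, whose proof does not use choice, $x$ belongs to an inner model which is a set-generic extension of $\HOD$. Covering in that model gives $y\in\HOD$ with $x\subseteq y\subseteq\kappa$ and $|y|\leq\aleph_1$. Now $x$ is determined by $y$ together with any subset of $\omega_1$ which codes the isomorphism type of $(y,<,x)$. It follows that $[\kappa]^\omega$ is well-orderable.

For $x\in[\kappa]^\omega$ let $r(x)$ be the least member of $[\kappa]^\omega$ having finite symmetric difference with $x$. Let $d(x)$ consist of the two largest elements of the finite set $r(x)\cap\min x$, or let $d(x)=\{0,1\}$ if that set has fewer than two elements. For any $H\in[\kappa]^\omega$, every sufficiently late tail $x$ of $H$ has $d(x)\subseteq H\cap\min x$. By Lemma \ref{coding}, $H$ is not polychromatic for $\chi_d$.
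\end{proof}

\section{Polychromatic Ramsey theory and partition cardinals}\label{secPart}

In this last section we consider polychromatic sets of full size, on cardinals such as $\omega_1$ which are surjective images of the reals. Here the two theories agree at every countable exponent from $\omega^2$ on.

\begin{thm}[$\ZF+\DC$]\label{agree}
Let $\kappa$ be a well-ordered cardinal of uncountable cofinality which is a surjective image of $2^\omega$, and let $\omega^2\leq\alpha<\omega_1$. The following are equivalent.
\begin{enumerate}
\item $\kappa\rightarrow(\kappa)^\alpha$.
\item $\kappa\pto(\kappa)^\alpha$.
\item For every $d:[\kappa]^\alpha\rightarrow 2^\omega$ there is $H\in[\kappa]^\kappa$ such that $d$ omits a value on $[H]^\alpha$.
\end{enumerate}
\end{thm}

Thus the weak partition property of $\omega_1$, which asserts $\omega_1\rightarrow(\omega_1)^\alpha$ for all countable $\alpha$, is equivalent to its polychromatic form. Kleinberg \cite{Kl} proved that $\kappa\rightarrow(\kappa)^{\omega+\omega}$ makes $\kappa$ measurable. So in $\ZF+\DC$ the relation $\omega_1\pto(\omega_1)^{\omega^2}$ already implies that $\omega_1$ is measurable.

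Galvin's argument shows that (1) implies (2). Since $2^\omega$ maps onto $[\kappa]^2$, Lemma \ref{coding} shows that (2) implies (3). We assume (3) from now on, and begin with short exponents.

\begin{lemma}\label{short}
If $0<\sigma<\omega^2$ then $\kappa\rightarrow(\kappa)^\sigma$.
\end{lemma}

\begin{proof}
Suppose that $c:[\kappa]^\sigma\rightarrow 2$ has no monochromatic set of type $\kappa$. Since $\sigma\cdot\omega\leq\alpha$, every $x\in[\kappa]^\alpha$ begins with $\omega$ consecutive blocks of type $\sigma$. Let $d(x)\in 2^\omega$ list their colors. Fix $H\in[\kappa]^\kappa$ and $a\in 2^\omega$. Every tail of $H$ contains sets of both colors, and countable subsets of $\kappa$ are bounded. So by $\DC$ we can choose successive blocks in $H$ with colors $a(0),a(1),\ldots$, and then end-extend their union to some $x\in[H]^\alpha$. Then $d(x)=a$, contrary to (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{agree}]
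Let $c:[\kappa]^\alpha\rightarrow 2$. We will show that on a suitable set the color of $x$ is determined by a short sequence of intervals containing $x$, to which Lemma \ref{short} applies.

Write $\alpha=\omega^{\xi_0}+\cdots+\omega^{\xi_{k-1}}+m$, with each $\xi_j\geq1$ and $m<\omega$. Write each $\omega^{\xi_j}$ as $\sum_{n<\omega}\gamma_{j,n}$, where the ordinals $\gamma_{j,n}$ are nonzero and nondecreasing in $n$. Every $x\in[\kappa]^\alpha$ then consists of consecutive blocks $x_{j,n}$ of type $\gamma_{j,n}$, in the lexicographic order of $(j,n)$, followed by $m$ last points.

Let $\sigma=\omega\cdot k+m$. Every $z\in[\kappa]^\sigma$ consists of $k$ sequences $z_{j,0}<z_{j,1}<\cdots$ followed by $m$ last points. Say that $x$ \emph{fits} $z$ if they have the same $m$ last points and $x_{j,n}\subseteq[z_{j,2n},z_{j,2n+1})$ for all $j$ and $n$.

Partition $\omega$ into infinitely many infinite sets, with increasing enumerations $e_r$ for $r<\omega$. Given $x\in[\kappa]^\alpha$, let $x^r$ consist of the first $\gamma_{j,n}$ elements of $x_{j,e_r(n)}$, for all $j$ and $n$, together with the $m$ last points of $x$. Since $e_r(n)\geq n$, this makes sense, and $x^r\in[\kappa]^\alpha$. Put $d(x)=\langle c(x^r):r<\omega\rangle$. By (3) there are $H\in[\kappa]^\kappa$ and $a\in 2^\omega$ such that $d$ omits $a$ on $[H]^\alpha$.

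For $z\in[H]^\sigma$ let
$$R(z)=\{c(x):x\in[H]^\alpha\text{ and }x\text{ fits }z\}.$$
Two applications of Lemma \ref{short} give $H'\in[H]^\kappa$ such that $R(z)$ has a constant value $R$ on $[H']^\sigma$.

We claim that $R\neq\{0,1\}$. Suppose otherwise. Choose $z\in[H']^\sigma$ such that the part of $H$ strictly between any two consecutive elements of $z$ has order type at least $\alpha$. For each $r$, the points $z_{j,2e_r(n)}$ and $z_{j,2e_r(n)+1}$, with the $m$ last points of $z$, form a member of $[H']^\sigma$. Choose $y^{(r)}\in[H]^\alpha$ which fits it and has $c(y^{(r)})=a(r)$.

We assemble these into a single $x\in[H]^\alpha$. If $l=e_r(n)$, let $x_{j,l}$ be the block $y^{(r)}_{j,n}$ followed by enough elements of $H\cap(z_{j,2l+1},z_{j,2l+2})$ to bring its order type up to $\gamma_{j,l}$. Let the $m$ last points of $x$ be those of $z$. Then $x^r=y^{(r)}$ for every $r$. So $d(x)=a$, a contradiction which proves the claim.

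Let $\langle h_\zeta:\zeta<\kappa\rangle$ enumerate $H'$ in increasing order, and put $H''=\{h_{2\cdot\zeta+1}:\zeta<\kappa\}$. Every $x\in[H'']^\alpha$ fits some $z\in[H']^\sigma$. Indeed, let $z_{j,2n}=\min x_{j,n}$, let $z_{j,2n+1}$ be the immediate predecessor of $\min x_{j,n+1}$ in $H'$, and give $z$ the $m$ last points of $x$. Hence $c(x)\in R$ for all $x\in[H'']^\alpha$, and $H''$ is monochromatic.
\end{proof}

The proof of Lemma \ref{short} needs room for infinitely many consecutive infinite blocks. We do not know whether Theorem \ref{agree} holds for $\kappa=\omega_1$ and $\omega\leq\alpha<\omega^2$.

\end{document}
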